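# Small Disks and the Multiplication of Resonance Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading scattering resonances of $N$ hard disks of small radius $a$ at wave numbers up to any fixed power of $1/a$. For every $n$, the exact multiple scattering determinant is shown to equal the zeta function of a finite Markov graph with a memory of $n$ flights, up to an error of order $a\log(1/a)+|k|a^{n+1}$. The estimate is uniform across the s-wave, cross-over and geometrical regimes. The case $n=1$ justifies the diffractive zeta function of Rosenqvist, Whelan and Wirzba when $ka^2$ is small compared with the disk spacing. This range, like that for every other $n$, is optimal. We also find the asymptotic density of the resonances. It is multiplied by $N-1$ each time $k$ passes a power of $1/a$, which gives a fractal Weyl law with an explicit log-periodic prefactor in the small disk limit. For three disks we obtain the exact number of resonance chains and their mean width.

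---

Hard disks in the plane are the standard setting for comparing periodic orbit theory with exact quantum resonances [1,2]. For disks whose radius $a$ is small compared with their spacing $R$, Rosenqvist, Whelan and Wirzba [3] proposed a zeta function built from free flights and a single diffraction constant. They derived it to leading order, tested it numerically, and argued that it remains valid for $ka\gg1$. A fixed finite graph, however, has a bounded density of resonances. The fractal Weyl conjecture [4] predicts instead about $K^{1+\mu}$ resonances with real part of order $K$ in a sufficiently wide strip, where $\mu$ is the partial dimension of the repeller. Computations support this [5] and show new chains of resonances joining the leading ones as $k$ grows [6].

Much less has been proved. There are upper bounds of fractal Weyl type [7], and small convex bodies in three dimensions are known to have infinitely many resonances in a strip [8,9]. The lower bounds that we know of for several convex obstacles grow no faster than $K$. The traces of the exact scattering kernel have been reduced to periodic orbits one at a time, without control of their sum [10]. The closest rigorous results concern Selberg zeta functions of degenerating hyperbolic surfaces [11,12]. In particular, Li, Matheus, Pan and Tao [12] approximate them at polynomially large heights by intermediate zeta functions, whose zeros they conjecture to grow in the manner of the fractal Weyl law. Disks have no exact Selberg formula, so we work with the Helmholtz equation itself. Our main results are the approximation (17), the counting law (24), and the description of the three disk chains in (25)–(27).

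Consider $N\ge2$ Dirichlet disks of radius $a\to0$. Their centres $\xi_j$ are fixed, and no three lie on a line. An *edge* $e=(j,i)$ is an ordered pair of distinct disks, and $R_e$ and $\alpha_e$ are the length and polar angle of $\xi_i-\xi_j$. Let $R_-$ and $R_+$ be the smallest and largest lengths, and put $L=\log(1/a)$ and $z=ka$. The wave number ranges over

$$|k|\ge1,\qquad \operatorname{Re}k\ge0,\qquad -ML\le\operatorname{Im}k\le0, \tag{1}$$

with $M$ arbitrary but fixed. Constants may depend on the centres, on $M$ and on the memory $n$, but never on $a$ or $k$. Writing $H_m$ for the outgoing Hankel function, the free Green function and the diffraction constant are

$$G(R)=-\frac i4H_0(kR),\qquad d(\phi)=-4i\sum_{m=-\infty}^{\infty}f_me^{im\phi},\qquad f_m=\frac{J_m(z)}{H_m(z)}. \tag{2}$$

Here $\phi\in(0,2\pi)$ is the deflection angle, so that back scattering is $\phi=\pi$. The size of $d$ is measured by $b=|z|^{1/2}$ for $|z|\ge1$ and $b=1/\log(e/|z|)$ for $|z|<1$.

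We begin with two estimates for a single disk. For real $\nu$ and $z>0$, write $H_\nu(z)=|H_\nu|e^{i\theta(\nu)}$. The formulas of Nicholson and Watson [13, §13.73] state that

$$|H_\nu|^2=\frac4{\pi^2}\big[P(\nu)+P(-\nu)\big],\quad |H_\nu|^2\theta'(\nu)=-\frac4\pi P(-\nu),\quad P(\nu)=\int_0^\infty K_0(2z\sinh t)e^{2\nu t}dt. \tag{3}$$

The first estimate holds for $\operatorname{Re}z\ge0$ and $-y_0\le\operatorname{Im}z\le0$, with $y_0$ small and $C_1$ large. It says that no $H_m(z)$ vanishes and that

$$|f_0|\le Cb,\qquad |f_m|\le C\omega_m^{-2},\qquad \omega_m=\max\Big\{1,\frac{|m|}{C_1|z|}\Big\}^{|m|}. \tag{4}$$

We may take $m\ge0$, and we always have $|J_m(z)|\le C(|z|/2)^m/m!$. For small $|z|$ the power series give $|H_0|\ge c/b$ and, for $m\ge1$, $|H_m|\ge c(m-1)!(2/|z|)^m$. This proves (4) there.

Otherwise let $x=\operatorname{Re}z$ and $m_0=\lceil4|z|\rceil+1$. By (3), $|H_m(x)|$ increases with $m$, so the recurrence relations give $|H_m'(x)|\le C|H_m(x)|$ for $m\le m_0$. For these orders Bessel's equation has bounded coefficients between $x$ and $z$. Hence $H_m(z)=H_m(x)(1+O(y_0))$ and $|J_m(z)|\le C|H_m(x)|$, which bounds $f_m$. It also follows that $|H_{m_0}(z)|$ exceeds both $cx^{-1/2}$ and $|H_{m_0-1}(z)|/2$. The relation $H_{m+1}=(2m/z)H_m-H_{m-1}$ then gives, by induction, $|H_{m+1}|\ge(m/|z|)|H_m|$ for $m\ge m_0$. Together with the bound on $J_m$, this proves (4).

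The second estimate is for $|z|\ge1$ and $\phi$ in a compact subset of $(0,2\pi)$:

$$d(\phi)=b\,\beta(\phi)\,e^{-2iz\sin(\phi/2)},\qquad \beta(\phi)=e^{-i\pi/4}\sqrt{4\pi\sin(\phi/2)}+O(|z|^{-1}), \tag{5}$$

where every $\phi$-derivative of $\beta$ is bounded. This is the reflected wave of geometrical optics. We include a proof because we need complex $z$ and derivatives.

First let $z$ be real and large, so that $f_m=\frac12(1+e^{-2i\theta(m)})$. By Kapteyn's inequality [13, §8.7], the terms with $|m|\ge z+\frac12\sqrt z$ contribute $O(z^{-\infty})$. For $|\nu|\le z+\sqrt z$ we have $P(\nu)\ge c/z$, while the integrand of $P$ is at most $Ce^{-zt^3/9}$ for $t\ge3z^{-1/4}$. Therefore $P^{(j)}/P=O(z^{-j/4})$, and so $\theta^{(j+1)}=O(z^{-j/4})$. Moreover, (3) shows that $-2\theta'$ is decreasing, with values in $(0,2\pi)$.

Insert a smooth cutoff to this range of $\nu$ and apply Poisson summation. The resulting phases are $\nu(\phi+2\pi l)$ and $\nu(\phi+2\pi l)-2\theta(\nu)$. For $|\nu|\le(1-\delta)z$, Debye's expansion holds to all orders and begins with $\theta\approx\sqrt{z^2-\nu^2}-\nu\arccos(\nu/z)-\pi/4$. Take $\delta$ small. By the monotonicity of $\theta'$, every phase then has derivative at least $c(1+|l|)$ in modulus, except for the second phase with $l=-1$ in the Debye range. Away from this exception each integration by parts gains $z^{-1/4}$. The remaining integral has one nondegenerate stationary point, $\nu=-z\cos(\phi/2)$. This yields a full expansion $de^{2iz\sin(\phi/2)}\sim\sum_j\beta_j(\phi)z^{1/2-j}$, with smooth coefficients and the leading term shown in (5).

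The remainder after $J$ terms is holomorphic in $z$, and by (4) its $j$th $\phi$-derivative is $O(|z|^{j+1})$ in the strip. The two-constants theorem makes the remainder $O(|z|^{1-cJ})$ for $-y_0/2\le\operatorname{Im}z\le0$. Interpolation in $\phi$, with $J$ large, controls its derivatives. This proves (5), since bounded $|z|$ is covered by (4).

We turn to several disks. Write the wave leaving a disk as $\sum_m i^mc_mH_m(k\rho)e^{im\vartheta}$ in polar coordinates about its centre, with far field pattern $F(\vartheta)=\sum_mc_me^{im\vartheta}$. By Graf's theorem, a flight along $e$ followed by scattering at its end acts on the coefficients as

$$(A_ec)_m=-f_m\sum_{m'}h_{m'-m}(kR_e)\,e^{i(m'-m)\alpha_e}c_{m'},\qquad h_p=i^pH_p=h_{-p}. \tag{6}$$

Let $A$ be the operator with these blocks, and let $\Delta(k)=\det(1-A)$. Up to a diagonal change of basis this is the exact determinant of Refs. [1,10]. It is holomorphic away from the zeros of the $H_m(ka)$, and its zeros there are the scattering resonances. We count them with multiplicity.

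We use the space $\mathcal H$ with norm $\|c\|^2=\sum\omega_m^2|c_m|^2$, and we bound trace norms $\|\cdot\|_1$ by summing matrix elements. Sommerfeld's integral gives

$$h_p(x)=\frac1\pi\int_\Gamma e^{ix\cos u+ipu}du=\frac2\pi e^{i(x-\pi/4)}\int_0^\infty\frac{e^{-xv}\,T_{|p|}(1+iv)}{\sqrt{v(2+iv)}}\,dv. \tag{7}$$

Here $\Gamma$ is the polygonal path through $-\frac\pi2+i\infty$, $-\frac\pi2$, $\frac\pi2$, $\frac\pi2-i\infty$, and $T_p$ is the Chebyshev polynomial. The second form, taken along $\arg v=\pi/4$, holds throughout (1). It gives $|G(R)|\le C|k|^{-1/2}e^{R|\operatorname{Im}k|}$. Since $|T_p(1+iv)-1|\le p^2|v|(2+2|v|)^{p-1}$, it also gives

$$|h_p(kR)-h_0(kR)|\le e^{R|\operatorname{Im}k|}\,|k|^{-3/2}\,C^{|p|}\big(1+|p|/|k|\big)^{|p|}. \tag{8}$$

By (4) and the convexity of $t\log(1+t/|k|)$, we have for $p=m'-m$

$$\frac{\omega_m|f_m|}{\omega_{m'}}\,C^{|p|}\Big(1+\frac{|p|}{|k|}\Big)^{|p|}\le C\nu_m\nu_{m'},\qquad \nu_0=1,\quad \nu_m=\Big(\frac{C|z|}{|m|}+Ca\Big)^{|m|}. \tag{9}$$

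In particular $A$ is trace class.

The classical input is a family of phase functions labelled by itineraries, in the spirit of Ikawa [8]. A *word* is a finite sequence of disks in which neighbours differ, and we need only words of at most $n+3$ letters. Fix $I=[-r,r]$, with $r<1$ so small that every deflection angle is more than $3r$ away from $0$ and $2\pi$. Put $S_w=0$ for words of two letters, and define

$$S_{wl}(u')=\max_{u\in I}\Big[S_w(u)+R(\cos u-1)-2a\sin\frac{\phi+u'-u}{2}\Big],\qquad u'\in I. \tag{10}$$

Here $R$ is the length of the last edge of $w$, and $\phi$ is the last deflection of $wl$. The variables $u$ and $u'$ are the angles between the actual rays and the lines of centres. From now on, $O(\cdot)$ for these functions includes any fixed number of derivatives.

By induction, $S_w'=O(a)$. Indeed, the bracket in (10) is then strictly concave, and its maximiser $u=\psi(u')$ satisfies

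$$\psi(u')=\frac{S_w'(0)+a\cos\frac{\phi+u'}2}{R}+O(a^2),\qquad S_{wl}'(u')=-a\cos\frac{\phi+u'}2+O(a^2). \tag{11}$$

Suppose that $w$ and $\tilde w$ have the same last edge, and put $\eta=S_w-S_{\tilde w}$. Let $\psi_t$ be the maximiser when $S_w$ is replaced by $S_{\tilde w}+t\eta$. Differentiating the maximum in $t$ gives

$$S_{wl}(u')-S_{\tilde wl}(u')=\int_0^1\eta(\psi_t(u'))\,dt. \tag{12}$$

Since $\psi_t'=O(a)$, each common reflection gains a factor $a$:

$$S_w'-S_{\tilde w}'=O(a^{q-1})\quad\text{if $w$ and $\tilde w$ end in the same $q\ge2$ letters.} \tag{13}$$

We can now define the zeta function of memory $n\ge1$. The nodes of its graph are the $N(N-1)^n$ words $v$ of $n+1$ letters, and $R_v$ denotes the length of the last edge of $v$. A word $x=vl=iv'$ of $n+2$ letters is a link from $v$ to $v'$. With $\phi_x$ its last deflection, it carries the length correction

$$\ell(x)=S_x(0)-S_v(0)+2a\sin(\phi_x/2)=O(a^2). \tag{14}$$

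We set

$$B_{v'v}=b^{-1}d(\phi_x)e^{ik\ell(x)},\qquad D=\operatorname{diag}\big(bG(R_v)\big),\qquad \zeta_n^{-1}(k)=\det(1-DB), \tag{15}$$

with $B_{v'v}=0$ when there is no link. Then $\|B\|\le C$ and $\|D\|\le C\tau$. The weight $\tau$ and the error parameter $\varepsilon$ are

$$\tau=b\,|k|^{-1/2}e^{R_+|\operatorname{Im}k|},\qquad \varepsilon=aL+|k|a^{n+1}. \tag{16}$$

Our first result is the following.

*For each $n\ge1$ there are $c,C>0$ with this property. If $a\le c$, $k$ satisfies (1), $|k|a^{n+1}\le1$ and $\varepsilon\tau\le c$, then*

$$\Delta(k)=\big(1+O(\varepsilon\tau)\big)\det\big(1-D(B+\mathcal E)\big),\qquad \|\mathcal E\|\le C\varepsilon\tau, \tag{17}$$

*for some matrix $\mathcal E$. In particular, $\Delta=\zeta_n^{-1}+O(\varepsilon)$ when $\tau$ is bounded and $\varepsilon$ is small.*

For $n=1$ we have $e^{ik\ell}=1+O(\varepsilon)$. Dropping this factor leaves the zeta function of Ref. [3], with the exact $G$ in place of its large argument form.

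To prove (17), we construct a trace class operator $\mathcal K$ with the same determinant as $A$ and with a decomposition

$$\mathcal K=UDV+E,\qquad VU=B,\qquad \|U\|+\|V\|\le C,\qquad \|E\|_1\le C\varepsilon\tau. \tag{18}$$

This suffices, because $\det(1-\mathcal K)=\det(1-E)\det\big(1-DV(1-E)^{-1}U\big)$, which is (17) with $\mathcal E=VE(1-E)^{-1}U$.

The operator $\mathcal K$ has one component for each word $x$ of $n+2$ letters, whose last edge we call $e(x)$. Its nonzero blocks lead from $x=iv$ to $x'=vl$. Closed paths of $m$ such steps correspond one to one with itineraries of period $m$. Thus the choice $\mathcal K_{x'x}=A_{e(x)}$ gives $\operatorname{tr}\mathcal K^m=\operatorname{tr}A^m$ for all $m\ge1$, and hence equal determinants.

For $|z|<1$ this choice already works. Replace every $h_p$ in (6) by $h_0$. The $(0,0)$ entry is unchanged and $\sum_{m\ne0}\nu_m\le C|z|$. By (8) and (9), the error in trace norm is therefore at most $Ca\tau/b\le CaL\tau$. The resulting block has rank one:

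$$c\mapsto G(R_e)\,F(\alpha_e)\,\big(-4if_me^{-im\alpha_e}\big)_m.$$

We may multiply it by $e^{ik\ell(x')}=1+O(a)$. Let $V$ send the patterns $F_x$ to the numbers $\sum_iF_{iv}(\alpha_{e(v)})$. Let $U$ send the unit vector at $v$ to the sequences $b^{-1}e^{ik\ell(vl)}\big(-4if_me^{-im\alpha_{e(v)}}\big)_m$ in the components $vl$. Both maps are bounded by (4), and (18) follows.

For $|z|\ge1$ we use the representation of the pattern by plane waves [14]. Choose a smooth $\chi$, supported in the interior of $I$ and equal to one near $0$. Let $h_p^\chi$ be the first integral in (7) with $\chi$ inserted. Write $A_e=A_e^0\rho_e+A_e^1$, where the first term is (6) with $h^\chi_p$ in place of $h_p$. It depends only on the restricted pattern $(\rho_ec)(u)=F(\alpha_e+u)$, $u\in I$.

We claim that $\|A_e^1\|_1=O(|k|^{-\infty})$. Put $m_*=\sqrt a\,|k|\ge|k|^{1/2}$, and note that $e^{R|\operatorname{Im}k|}$ is at most a power of $|k|$. If $|m|,|m'|\le m_*$, the exponent in (7) has derivative at least $c|k|$ in modulus wherever $\chi\ne1$ on $\Gamma$. Integration by parts along $\Gamma$ then gives $h_p-h_p^\chi=O(|k|^{-\infty})$. By (8) and (9), the other entries contribute at most $|k|^Ce^{C|z|}(C\sqrt a)^{m_*}\le e^{-m_*}$. This proves the claim.

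Let $\mathcal W^q$ be the $L^2$ Sobolev space of order $q$ on $I$, and fix $q=6n+10$. We factor $A_e=\pi_e\iota_e$ through $\mathcal W^q\oplus\mathcal H$ by setting

$$\iota_ec=(\rho_ec,\ |k|^{-Q}c),\qquad \pi_e(F,c)=A_e^0F+|k|^QA_e^1c.$$

Let $g_x$ multiply the first summand by $e^{ik\sigma_x}$, where $\sigma_x=S_x-S_x(0)$, and leave the second unchanged. We now take

$$\mathcal K_{x'x}=g_{x'}^{-1}\,\iota_{e(x')}\,\pi_{e(x)}\,g_x.$$

The factors $g_x$ cancel around every closed path, so the determinant is still exactly $\Delta$. The quantities $\|g_x^{\pm1}\|$, $\|\rho_e\|$ and $\|A_e^0\|_1$ are bounded by powers of $|k|$. For a large fixed $Q$, the three entries of $\mathcal K_{x'x}$ which involve $\mathcal H$ therefore have trace norm $O(a^2)$. This is $O(\varepsilon\tau)$, because $\tau\ge\sqrt a$. With $R=R_v$ and $\phi=\phi_{x'}$, the fourth entry sends $f\in\mathcal W^q$ to

$$-\frac i{4\pi}e^{-ik\sigma_{x'}(u')}\int\chi(u)\,e^{ikR\cos u}\,d(\phi+u'-u)\,e^{ik\sigma_x(u)}f(u)\,du. \tag{19}$$

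Let $\Psi(u,u')\le0$ be the bracket in (10), for $w=x$, minus its maximum over $u$. For a smooth amplitude $c(u,u')$ which vanishes for $u$ outside the support of $\chi$, define

$$\mathcal J[c]f(u')=\Big(\frac{ikR}{2\pi}\Big)^{1/2}\int e^{ik\Psi}c\,f\,du.$$

By (5), the expression (19) equals $D_{vv}(1+O(a))\,e^{ik\Theta}\mathcal J[c]f$, where $c=\chi(u)\beta(\phi+u'-u)$ and

$$\Theta(u')=S_{xl}(u')-S_x(0)-\sigma_{x'}(u')=\ell(x')-2a\sin(\phi/2)+O(a^{n+1}). \tag{20}$$

To check the last equality, note that $\Theta'=O(a^{n+1})$ by (13). For the value at $u'=0$, apply (12) to $x$ and $v$, using $\eta'=O(a^n)$ and $\psi_t=O(a)$.

The central estimate is that $\mathcal J[c]$ has nearly rank one, even with a gain of two derivatives:

$$\big\|\mathcal J[c]f-c(0,\cdot)f(0)\big\|_{\mathcal W^{q+2}}\le Ca\,\|f\|_{\mathcal W^q}. \tag{21}$$

We first prove its pointwise version. By strict concavity there is a coordinate $y$ on $I$ with $\Psi=-Ry^2/2$, and $dy/du=1+O(a)$ at $u=\psi=O(a)$. In the Fourier variable $\varpi$ dual to $y$, the normalised Gaussian acts as $\exp(-\varpi^2/2ikR)$. Because $\operatorname{Im}k\le0$, this differs from one by at most $\varpi^2/(2|k|R)$. Since $|k|^{-1}\le a$, we obtain

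$$\big|\mathcal J[c]f(u')-c(0,u')f(0)\big|\le Ca\,\|f\|_{\mathcal W^3}, \tag{22}$$

uniformly for amplitudes with bounded derivatives.

Next, both $\partial_{u'}\Psi$ and $\partial_u\Psi$ vanish at $u=\psi$, while $\partial_u\partial_{u'}\Psi=O(a)$ and $\partial_u^2\Psi$ is bounded away from zero. Hence $\partial_{u'}\Psi=a\,p\,\partial_u\Psi$, with $p(u,u')$ bounded together with its derivatives. Integration by parts gives the exact identity

$$\partial_{u'}\mathcal J[c]f=\mathcal J[\partial_{u'}c]f-a\,\mathcal J[\partial_u(pc)]f-a\,\mathcal J[pc]f'.$$

Use it repeatedly to compute $j\le q+2$ derivatives, but stop using it on any term in which $f$ has been differentiated $q-3$ times. Such a term carries the factor $a^{q-3}$, and at most five derivatives remain to be taken. We take these under the integral sign, where $|e^{ik\Psi}|\le1$. The term is then bounded by $Ca^{q-3}|k|^{11/2}\|f\|_{\mathcal W^q}\le Ca\|f\|_{\mathcal W^q}$, because $|k|\le a^{-n-1}$. All other terms are covered by (22), and all except $\mathcal J[\partial_{u'}^jc]f$ carry a factor $a$. This proves (21).

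The inclusion $\mathcal W^{q+2}\subset\mathcal W^q$ is trace class. By (20) and (21), the entry (19) therefore differs by $O(\varepsilon\tau)$ in trace norm from

$$f\mapsto D_{vv}\,f(0)\,U_{x'},\qquad U_{x'}(u')=e^{ik\ell(x')-2iz\sin(\phi/2)}\beta(\phi+u').$$

Let $V$ send the functions $f_x$ to the numbers $\sum_if_{iv}(0)$, and let $U$ send the unit vector at $v$ to the functions $U_{vl}$. Equation (5) gives $VU=B$. This establishes (18) and completes the proof of (17).

To count resonances we must know whether the large graph is really needed, that is, whether $B$ is invertible. Its entries lead from $iy$ to $yl$, where $y=j_1\dots j_n$. After reordering rows and columns, $B$ thus splits into blocks $B_y$ of size $N-1$. Assume that $|z|\to\infty$ and $|k|a^{n+1}\to0$.

For $n=1$, (5) shows that $\det B_y$ is, up to $o(1)$, a fixed trigonometric sum $q_y$ evaluated at $a\operatorname{Re}k$. This sum is not identically zero. Only the diagonal entries have $\sin(\phi/2)=1$, so their product is the only term with the extreme frequency.

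For $n\ge2$, let $X_i$ and $Y_l$ be the values of $\cos(\phi/2)$ at the first and last deflections of $iyl$. Let $\phi_t$ be the deflection at $j_t$, and let $R_t$ be the length of the edge arriving there. Then

$$\ell(iyl)=p_i+p'_l+\Lambda_yX_iY_l+O(a^{n+1}),\qquad \Lambda_y=-\frac{a^2}{R_n}\prod_{t=2}^{n-1}\Big(-\frac{a\sin(\phi_t/2)}{2R_t}\Big), \tag{23}$$

where $p_i$ and $p'_l$ are real, of order $a^2$, and independent of $l$ and $i$ respectively.

To see this, fix $i'$ and put $\eta=S_{iy}-S_{i'y}$. By (11), the first reflection creates a difference of slopes $-a(X_i-X_{i'})+O(a^2)$ at $u=0$. By (11) and (12), the reflection at $j_t$ multiplies it by $-a\sin(\phi_t/2)/2R_t$, up to terms smaller by one more power of $a$. Thus $\eta'(0)=(R_n/a)\Lambda_y(X_i-X_{i'})+O(a^n)$. A last use of (12) and (13) gives

$$\ell(iyl)-\ell(i'yl)=\eta'(0)\int_0^1\psi_t(0)\,dt+O(a^{n+1}).$$

By (11), $\psi_t(0)$ equals $aY_l/R_n$ plus a term independent of $l$, up to $O(a^2)$. This proves (23).

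Removing row and column factors, we find that $|\det B_y|$ is, up to $o(1)$, a positive constant times $|q_y(\Lambda_y\operatorname{Re}k)|$, where now $q_y(t)=\det(e^{itX_iY_l})$. The $X_i$ are distinct, and so are the $Y_l$, since no three centres are collinear. By the rearrangement inequality, exactly one permutation produces the largest frequency in $q_y$. Again $q_y\not\equiv0$. This leads to our second result.

*Let $n\ge1$ and $K=a^{-s}$, and suppose that*

$$n<s<n+\frac{3-R_+/R_-}{2},\qquad \frac1{2R_-}<\gamma<\frac{n+\frac32-s}{R_+}.$$

*As $a\to0$, the number of resonances with $K\le\operatorname{Re}k\le2K$ and $\operatorname{Im}k\ge-\gamma L$ is*

$$\mathcal N(K)=\big(1+o(1)\big)\,(N-1)^{n-1}\,\frac K{2\pi}\sum_eR_e. \tag{24}$$

Such $s$ and $\gamma$ exist whenever $R_+<3R_-$.

For the proof, choose an admissible $\gamma'>\gamma$ and put $\gamma_0=1/(4R_+)$. For $|k|$ of order $K$ we have $\tau=\sqrt a\,e^{R_+|\operatorname{Im}k|}$ and $\varepsilon=O(a^{n+1-s})$. Hence $\varepsilon\tau\to0$ down to the depth $\gamma'L$. Equation (17) gives $|\Delta|\le e^{CL}$ there, and $\Delta=1+o(1)$ for $\operatorname{Im}k\ge-\gamma_0L$.

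Apply Jensen's inequality in a rectangle rescaled by $L$, with base point at depth $\gamma_0L$. It shows that a box of width $L$ and depth $\gamma L$ contains $O(L)$ zeros. The same argument applies to the holomorphic extension of $y\mapsto\operatorname{Re}\Delta(x+iy)$. It follows that $\arg\Delta$ changes by $O(L)$ along any vertical side of such a box which avoids the zeros.

Now divide $[K,2K]$ into intervals of length $L^2$, moving the ends slightly to avoid zeros. Call an interval good if all the $|q_y|$ are at least $\delta$ at its left end. On the bottom of a good box, $B$ is constant up to $o(1)$ and has a bounded inverse. Also $\|D^{-1}\|\to0$ there, since $\gamma R_->\frac12$. Therefore (17) reduces to

$$\Delta=\det(-D)\,\det B\,\big(1+o(1)\big).$$

Along the bottom, $\arg\Delta$ thus increases by $L^2\sum_vR_v+O(1)$. By the argument principle, a good box contains $L^2\sum_vR_v/2\pi+O(L)$ resonances. Any other box contains $O(L^2)$.

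The argument of each $q_y$ moves by $o(1)$ across one interval, and by a distance of order $a^{n-s}\to\infty$ across $[K,2K]$. The real translates of $q_y$ form a normal family of entire functions, and no limit of them vanishes identically. Hence the measure of $\{|q_y|<2\delta\}$ in a unit interval tends to zero with $\delta$, uniformly in the interval. The limiting proportion of bad boxes therefore also tends to zero. Since $\sum_vR_v=(N-1)^{n-1}\sum_eR_e$, letting $a\to0$ and then $\delta\to0$ proves (24).

To compare with the fractal Weyl conjecture, put $\mu=\log(N-1)/L$. This is the leading form of the partial dimension, since the repeller has $N-1$ branches with expansion rates of order $1/a$. Then $K^\mu=(N-1)^s$, and (24) reads

$$\frac{\mathcal N(K)}{K^{1+\mu}}\longrightarrow\frac{\sum_eR_e}{2\pi(N-1)}\,(N-1)^{-\{s\}},$$

where $\{s\}$ is the fractional part of $s$. The limit lies between positive constants independent of $n$, and it is periodic in $\log K$.

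We now specialise to the two geometries of Ref. [3]. For three disks on an equilateral triangle of side $R$, Eq. (24) covers every non-integer $s>1$ and gives $\mathcal N(K)\sim3\cdot2^nRK/2\pi$. Here we can also locate the individual resonances. Take a real $k_0$ with $k_0a\to\infty$ and $k_0a^{n+1}\to0$, and write

$$k=k_0+\kappa-\frac i{2R}\log\frac{2R}a.$$

For $\operatorname{Re}\kappa$ bounded, $\operatorname{Im}\kappa$ bounded below and $\operatorname{Im}k\le0$, Eqs. (5) and (17) give

$$\Delta(k)=\det\big(1-e^{i\kappa R}W\big)+o(1),\qquad W_{v'v}=-\sqrt{\sin(\phi_x/2)}\;e^{ik_0[R-2a\sin(\phi_x/2)+\ell(x)]}. \tag{25}$$

The matrix $W$ is bounded and has size $3\cdot2^n$. Each nonzero eigenvalue $\lambda$ gives a chain of zeros $\kappa\in(i\log\lambda+2\pi\mathbb Z)/R$. Hurwitz's theorem, applied along subsequences on which $W$ converges, shows that the resonances with bounded $\kappa$ lie within $o(1)$ of these zeros, with matching multiplicities.

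In the triangle, $\sin(\phi/2)$ is $1$ for back scattering and $\sqrt3/2$ otherwise. The two values of $X_i$ differ by $\frac12$, as do those of $Y_l$. For $n\ge2$ there are $6\binom{n-2}p$ words $y$ in which exactly $p$ interior reflections are not back scatterings. Evaluating the $2\times2$ blocks by (23), we find

$$|\det W|=\prod_{p=0}^{n-2}\Big[\big(\tfrac34\big)^{1/4}\,|2\sin\theta_p|\Big]^{6\binom{n-2}p}+o(1),\qquad \theta_p=\frac{k_0R}2\Big(\frac a{2R}\Big)^n\Big(\frac{\sqrt3}2\Big)^p. \tag{26}$$

When this determinant stays away from zero, so does every eigenvalue. We have thus proved our third result.

*Let $n\ge2$ and $k_0a^{n+1}\to0$, and suppose that all $|\sin\theta_p|$ stay above a positive constant. Then the resonances at bounded $\kappa$ form exactly $3\cdot2^n$ chains, counted with multiplicity. Their mean position is*

$$\langle\operatorname{Im}k\rangle=-\frac1{2R}\log\frac{2R}a+\frac1R\Big[\frac18\log\frac34+2^{1-n}\sum_{p=0}^{n-2}\binom{n-2}p\log|2\sin\theta_p|\Big]+o(1). \tag{27}$$

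This shows that the frequency range of each zeta function is optimal. At $k_0=ca^{-n}$, with any small fixed $c>0$, there are $3\cdot2^n$ chains. The matrix defining $\zeta_{n-1}^{-1}$ has only half that size, so it can produce at most half of them. In particular, the zeta function of Ref. [3] is correct for $ka^2/R\to0$, but at any small fixed value of $ka^2/R$ it accounts for at most six of twelve chains.

Equation (25) also determines the narrowest resonances. For any $1<s<s'$, the largest imaginary part of a resonance with $a^{-s}\le\operatorname{Re}k\le a^{-s'}$ is

$$-\frac1{2R}\log\frac{2R}a+\frac1R\log\Big(1+\big(\tfrac34\big)^{1/4}\Big)+o(1). \tag{28}$$

Indeed, take $n\ge s'$. The moduli of the entries in each column of $W$ add up to $1+(3/4)^{1/4}$, which gives the upper bound. By Dirichlet's box principle, a bounded positive integer multiple $k_0$ of $2a^{-s}$ brings all the exponentials in $W$ within any prescribed distance of one. Then $-W$ is close to a nonnegative matrix with these column sums, which gives the lower bound. The value (28) is the small disk form of the pressure bound [1,8], which is therefore asymptotically attained on every polynomial frequency scale.

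For four disks on a square of side $R$ we have $R_+/R_-=\sqrt2$. Equation (24) then gives

$$\mathcal N(K)\sim3^{n-1}\,(8+4\sqrt2)\,\frac{RK}{2\pi},\qquad n<s<n+\frac{3-\sqrt2}2,$$

so that the density triples from one of these ranges to the next.

In conclusion, the diffractive zeta function of small disks is the first member of a sequence of finite graph determinants. The $n$th member approximates the exact quantum determinant from the s-wave regime up to $|k|\ll a^{-n-1}$. The curvature correction (23) becomes of order one in phase at $k\sim a^{-n}$, where it multiplies the rank of the graph by $N-1$, and this produces fractal Weyl growth. All our limits are taken as $a\to0$ with $n$ arbitrary but fixed. They do not settle the fractal Weyl conjecture for a fixed radius and $k\to\infty$.
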